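\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\W}{\operatorname{W}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Rs}{\mathcal R^{\star}_{n,m}}
\newcommand{\Rp}{\mathcal R^{\mathrm{plug}}_{n,m}}
\newcommand{\Rd}{\mathcal R^{\mathrm{dist}}_{n,m}}
\newcommand{\Kc}{\mathcal K_{p,r}(b)}
\newcommand{\rn}{\mathfrak r_n}
\newcommand{\pn}{\mathfrak p_n}
\newcommand{\tn}{\mathfrak t_n}

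\title{Adaptive Minimax Estimation of Sliced Wasserstein Functionals\\ at Every Moment Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax rate for estimating $\SW_p^p$ from two independent samples of sizes $n\le m$ under a projected moment condition of any order $r\ge p$. At the critical order $r=2p$, left open by Tran, the rate is $\sqrt{\log n/(n\log\log n)}$, and the plug-in estimator is not rate-optimal. Our constants depend only on $p$, so the bounds also describe the transition as $r$ approaches $2p$. These results follow from a stronger one. For every tail envelope on the real line with a finite $p$-th moment, we identify the minimax risk and the plug-in risk up to constants, at every sample size. A single estimator, which uses no information about moments or tails, attains all these minimax rates. We also obtain the minimax rates for the distance $\SW_p$ itself.
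\end{abstract}

\section{Introduction}

\subsection{Motivation and statistical question}

The Sliced Wasserstein distance \cite{rabin} compares two distributions on $\R^d$ through their one-dimensional projections. Its estimation rates do not deteriorate with the dimension. They are governed instead by the tails of the projected distributions.

Tran \cite{tran} recently quantified this dependence for the powered functional $\SW_p^p$. Under a projected moment condition of order $r>p$ with $r\ne2p$, he proved that the plug-in estimator attains the minimax rate $n^{-\min\{1/2,(r-p)/r\}}$. At $r=2p$, he located the minimax risk between $(\log n)^{1/4}/\sqrt n$ and $(\log n)^{1/2}/\sqrt n$, and showed that the latter is the exact rate of the plug-in estimator.

This leaves the question of whether any procedure beats the plug-in estimator at the critical order. More generally, how accurately can the functional be estimated under an arbitrary constraint on the tails, and can this accuracy be reached without knowing the constraint?

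\subsection{Overview and main contributions}

\begin{itemize}
\item \textbf{The critical rate.} At $r=2p$, the minimax risk is of order $\sqrt{\log n/(n\log\log n)}$. This improves both the upper and the lower minimax bound of \cite{tran}.
\item \textbf{One formula for all moment orders.} Theorem~\ref{thm:moment} gives the minimax and plug-in risks for all $r\ge p$, with constants independent of $r$. It also gives the minimax risk for $\SW_p$.
\item \textbf{Arbitrary tails and adaptation.} Theorem~\ref{thm:tail} treats every one-dimensional tail envelope. Apart from a common term due to the unobserved tail, the plug-in risk is the $\ell^1$ norm of an explicit sequence, and the minimax risk is an Orlicz-type gauge of the same sequence. One estimator is rate-optimal for all envelopes and all projected moment classes.
\end{itemize}

Table~\ref{tab} compares these results with earlier ones.

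\begin{table}[ht]
\centering\small
\caption{Bounds on the minimax risk for $\SW_p^p$, with $n\le m$.}\label{tab}
\smallskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llcc}
\toprule
Reference & Assumption & Upper bound & Lower bound\\
\midrule
Manole et al.\ \cite{manole} & fixed $r>2p$ & $\sqrt{\log n/n}$ & none\\
Tran \cite{tran} & fixed $r>p$, $r\ne2p$ & $n^{-\min\{1/2,(r-p)/r\}}$ & matching\\
Tran \cite{tran} & $r=2p$ & $\sqrt{\log n/n}$ & $(\log n)^{1/4}/\sqrt n$\\
This work & $r=2p$ & $\sqrt{\log n/(n\log\log n)}$ & matching\\
This work & uniformly in $r\ge p$ & Eq.~\eqref{eq:main} & matching\\
This work & any tail envelope, $d=1$ & Eq.~\eqref{eq:tailmain} & matching\\
\bottomrule
\end{tabular}
\end{table}

\textbf{Notation.} Throughout, $p\ge1$ and $1\le n\le m$. The symbols $\lesssim_p$, $\gtrsim_p$ and $\asymp_p$ hide positive constants depending only on $p$. Without a subscript, the constants are universal. We write $[x]_+=\max\{x,0\}$, and $\sigma$ is the uniform probability measure on $\mathbb S^{d-1}$.

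\textbf{Organization.} Section~\ref{sec:setting} defines the risks and the classes. Section~\ref{sec:results} discusses earlier work and states the two theorems. Their upper bounds are proved in Section~\ref{sec:upper} and their lower bounds in Section~\ref{sec:lower}. The appendices contain the deterministic estimates on sequences.

\section{Problem setting}\label{sec:setting}

\subsection{Wasserstein and Sliced Wasserstein distances}

Let $\mathcal P_p(\R^d)$ be the set of probability measures with a finite $p$-th moment. For $X\sim\mu$, let $\mu_\theta$ be the law of $\langle X,\theta\rangle$. With $F_P^{-1}$ denoting the quantile function of $P\in\mathcal P_p(\R)$, we have
\[
\W_p^p(P,Q)=\int_0^1|F_P^{-1}(u)-F_Q^{-1}(u)|^p\,du,\qquad
\SW_p^p(\mu,\nu)=\int\W_p^p(\mu_\theta,\nu_\theta)\,d\sigma(\theta).
\]
The two distances coincide when $d=1$.

\subsection{Two-sample estimation problem and risks}

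We observe independent variables $X_1,\dots,X_n\sim\mu$ and $Y_1,\dots,Y_m\sim\nu$, with empirical measures $\widehat\mu_n$ and $\widehat\nu_m$. For a class $\mathcal C\subset\mathcal P_p(\R^d)$, set
\begin{align*}
\Rp(\mathcal C)&=\sup_{\mu,\nu\in\mathcal C}\E\big|\SW_p^p(\widehat\mu_n,\widehat\nu_m)-\SW_p^p(\mu,\nu)\big|,\\
\Rs(\mathcal C)&=\inf_{\widehat T}\sup_{\mu,\nu\in\mathcal C}\E\big|\widehat T-\SW_p^p(\mu,\nu)\big|.
\end{align*}
Define $\Rd(\mathcal C)$ like $\Rs(\mathcal C)$, with $\SW_p$ in place of $\SW_p^p$. Since $|[t]_+^{1/p}-s^{1/p}|\le|t-s|^{1/p}$ for $s\ge0$, Jensen's inequality gives
\begin{equation}\label{eq:order}
\Rd(\mathcal C)^p\le\Rs(\mathcal C)\le\Rp(\mathcal C).
\end{equation}

\subsection{Projected moment classes and tail classes}

For $p\le r<\infty$ and $b>0$, the class studied in \cite{manole,tran} is
\[
\Kc=\Big\{\mu\in\mathcal P_p(\R^d):\int M_{\mu,r}(\theta)^{p/r}\,d\sigma(\theta)\le b\Big\},\qquad M_{\mu,r}(\theta)=\int|x|^r\,d\mu_\theta(x).
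\]
Its rates will be expressed through
\[
\epsilon_{n,r}=n^{-\min\{1/2,(r-p)/r\}},\qquad
\Lambda_{n,r}=1+\min\Big\{\log n,\frac r{|r-2p|}\Big\},
\]
where $r/0=\infty$.

A \emph{tail function} is a function $S(t)=\Prob(Z>t)$, $t>0$, where $Z\ge0$ and $\E Z^p<\infty$. We write $m_r(S)=\E Z^r$ and $S_j=S(2^j)$ for $j\in\Z$. The associated tail class is
\[
\mathcal D(S)=\big\{P\in\mathcal P_p(\R):P(\{x:|x|>t\})\le S(t)\text{ for all }t>0\big\}.
\]
The sampling error at scale $2^j$ and the effect of the unobserved tail are measured, respectively, by
\[
w_j=2^{jp}\sqrt{S_j/n}\;\one\{S_j\ge1/n\},\qquad
\tn(S)=\sum_{j\in\Z}2^{jp}\min\{S_j,1/n\}.
\]
Let
\[
\Phi(x)=\frac{x}{\sqrt{\log(e+1/x)}}\quad(x>0),\qquad\Phi(0)=0.
\]
For a nonzero summable sequence $v\ge0$, let $\|v\|_\Phi$ be the unique $\lambda>0$ with $\sum_j\Phi(v_j/\lambda)=1$, and let $\|0\|_\Phi=0$. Equivalently, $\lambda=\|v\|_\Phi$ solves
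\begin{equation}\label{eq:fixed}
\lambda=\sum_{j:v_j>0}\frac{v_j}{\sqrt{\log(e+\lambda/v_j)}}.
\end{equation}
This gauge is homogeneous and coordinatewise nondecreasing. Define
\[
\rn(S)=\|w\|_\Phi+\tn(S),\qquad\pn(S)=\|w\|_1+\tn(S).
\]
Both quantities are nondecreasing in $S$. Summing a geometric series gives, for $q\ge1$,
\begin{equation}\label{eq:dyadic}
2^{-q}m_q(S)\le\sum_{j\in\Z}2^{jq}S_j\le2m_q(S).
\end{equation}
Since $w_j\le2^{jp}S_j$, it follows that $\pn(S)\le4m_p(S)<\infty$.

The next three lemmas are proved in the appendices.

\begin{lemma}\label{lem:phi}
Let $v\ge0$ be summable.
\begin{enumerate}
\item[(a)] $\Phi(x)\le x$ and $\Phi(cx)\le(c+c^2)\Phi(x)$ for all $c,x\ge0$.
\item[(b)] $\|v\|_\infty\le\|v\|_2\le2\|v\|_\Phi\le2\|v\|_1$.
\item[(c)] $\|v\|_\Phi\le\lambda+\lambda\sum_j\Phi(v_j/\lambda)$ for every $\lambda>0$.
\end{enumerate}
\end{lemma}

It is often enough to keep one spatial scale for each probability level. For an integer $k\ge0$, let
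\[
G_k=\{j\in\Z:S_j\ge1/n,\ 2^{-k-1}<S_j\le2^{-k}\},\qquad\mathcal I=\{k:G_k\ne\emptyset\}.
\]
Then $\mathcal I\subset\{0,\dots,L\}$, where $L=\lfloor\log_2n\rfloor$. For $k\in\mathcal I$, set
\begin{equation}\label{eq:u}
j_k=\max G_k,\qquad x_k=2^{j_k},\qquad s_k=S(x_k),\qquad u_k=x_k^p\sqrt{s_k/n}.
\end{equation}

\begin{lemma}\label{lem:compress}
We have $\|u\|_1\le\|w\|_1\le3\|u\|_1$ and $\|u\|_\Phi\le\|w\|_\Phi\le7\|u\|_\Phi$.
\end{lemma}

\begin{lemma}\label{lem:moment}
Let $r\ge p$. Every tail function $S$ satisfies
\[
\rn(S)\lesssim m_r(S)^{p/r}\epsilon_{n,r}\sqrt{\frac{\Lambda_{n,r}}{\log(e+\Lambda_{n,r})}},\qquad
\pn(S)\lesssim m_r(S)^{p/r}\epsilon_{n,r}\sqrt{\Lambda_{n,r}}.
\]
For each $n$ and $r$, there is a tail function with $m_r(S)=1$ for which both inequalities can be reversed, with constants depending only on $p$.
\end{lemma}

\section{Related work and main results}\label{sec:results}

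\subsection{Related work}

Bobkov and Ledoux \cite{bobkov} study the empirical measure on the line in detail. Their two-sided estimates of $\E\W_1(\widehat P_n,P)$ are the one-sample precursor of the quantity $\pn(S)$. Staudt and Hundrieser \cite{staudt} bound the error of empirical transport costs on unbounded spaces under moment assumptions.

Manole, Balakrishnan and Wasserman \cite{manole} analyze the plug-in estimator over $\Kc$ when $r>2p$. Their results yield the minimax rate $n^{-1/(2p)}$ for $\SW_p$ in that regime; see the discussion in \cite[Section~3.1]{tran}. The closest work is Tran \cite[Theorem~3.1 and Proposition~3.4]{tran}, described above. Our lower bounds use his arrangement of two-atom blocks at geometrically growing distances, and our plug-in lower bound adapts his argument directly.

Two later papers concern compactly supported measures. Kato and Wang \cite{kato} study the estimation of $\W_p$ under a separation constraint. Douzal, Dieuleveut and Scornet \cite{douzal} attain the minimax rate $n^{-1/2}$ for $\SW_p^p$ over Sobolev classes with an efficient algorithm. The critical behavior considered here does not arise in those settings.

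The method of improvement comes from the estimation of nonsmooth functionals. Lepski, Nemirovski and Spokoiny \cite{lns} estimate a trigonometric approximation of the absolute value without bias, and prove lower bounds with moment-matching priors. Cai and Low \cite{cai} show that the average absolute value of $L$ unrestricted Gaussian means can be estimated with error of order $(\log L)^{-1/2}$, and no better. With $L\asymp\log n$ active scales, their result suggests our critical rate. Poisson sampling, pilot samples and polynomial approximation are standard for discrete functionals \cite{valiant,wu,jiao}. Our problem requires additional arguments because the counts are nested, their weights are unbounded and unequal, and the relevant scales are unknown.

\subsection{Main results}

Section~\ref{sec:estimator} constructs an estimator $\widehat T_n$ that depends only on $p$ and the data.

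\begin{theorem}[Projected moment classes]\label{thm:moment}
For all $d\ge1$, $r\ge p\ge1$, $b>0$ and $1\le n\le m$,
\begin{align}
\Rs(\Kc)\asymp_p\Rd(\Kc)^p&\asymp_p b\,\epsilon_{n,r}\sqrt{\frac{\Lambda_{n,r}}{\log(e+\Lambda_{n,r})}},\label{eq:main}\\
\Rp(\Kc)&\asymp_p b\,\epsilon_{n,r}\sqrt{\Lambda_{n,r}}.\notag
\end{align}
The minimax rates are attained by $\widehat T_n$ and $[\widehat T_n]_+^{1/p}$, respectively. In particular, for $n\ge3$,
\[
\Rs(\mathcal K_{p,2p}(b))\asymp_p b\sqrt{\frac{\log n}{n\log\log n}}.
\]
\end{theorem}

For fixed $r\ne2p$, the factor $\Lambda_{n,r}$ is bounded, and we recover Tran's theorem. The critical rate holds throughout the window $|r-2p|\lesssim_p1/\log n$. Along a sequence $r_n$, the plug-in estimator is rate-optimal if and only if $\liminf_n|r_n-2p|>0$.

\begin{theorem}[Arbitrary tails]\label{thm:tail}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\mu,\nu\in\mathcal P_p(\R^d)$ and $S^\theta(t)=\max\{\mu_\theta(|x|>t),\nu_\theta(|x|>t)\}$. Then
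\begin{align}
\E\big|\widehat T_n-\SW_p^p(\mu,\nu)\big|&\lesssim_p\int\rn(S^\theta)\,d\sigma(\theta),\label{eq:oracle}\\
\E\big|\SW_p^p(\widehat\mu_n,\widehat\nu_m)-\SW_p^p(\mu,\nu)\big|&\lesssim_p\int\pn(S^\theta)\,d\sigma(\theta).\label{eq:plug}
\end{align}
\item[(ii)] For $d=1$ and every tail function $S$,
\begin{equation}\label{eq:tailmain}
\Rs(\mathcal D(S))\asymp_p\Rd(\mathcal D(S))^p\asymp_p\rn(S),\qquad
\Rp(\mathcal D(S))\asymp_p\pn(S).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}[The parametric rate]
Fix $S$ and let $v_j=2^{jp}\sqrt{S_j}$. Then $\sqrt n\,w_j$ increases to $v_j$ as $n\to\infty$, and $\tn(S)=O(n^{-1/2})$ whenever $v$ is bounded. By \eqref{eq:tailmain} and Lemma~\ref{lem:phi}, the minimax risk over $\mathcal D(S)$ is therefore $O(n^{-1/2})$ if and only if $\sum_j\Phi(v_j)<\infty$. For the plug-in estimator, the condition is $\sum_jv_j<\infty$. If $v_j=j^{-1}(\log j)^{-3/4}$ for large $j$, only the first condition holds.
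\end{remark}

\begin{remark}[Scope]
The minimax lower bounds hold even if $\nu$ is known. The analysis of $\widehat T_n$, unlike that of the plug-in estimator, uses independence between the samples. Both estimators involve an exact integral over the sphere. We do not determine sharp constants.
\end{remark}

\section{Upper-bound analysis}\label{sec:upper}

We write the functional as an integral of positive parts of differences of probabilities. We then reduce the bias of each positive part, to an extent that depends on the importance of its scale.

\subsection{Technical lemmas}

Define a measure on $(0,\infty)\times\R$ by
\[
\rho(dx,dy)=\begin{cases}p(p-1)(x-y)^{p-2}\one\{|y|<x\}\,dx\,dy,&p>1,\\ dx\,\delta_x(dy),&p=1.\end{cases}
\]
Its first marginal is $p2^{p-1}x^{p-1}dx$. Hence the strips $B_j=(2^j,2^{j+1}]\times\R$ satisfy
\begin{equation}\label{eq:strip}
\rho(B_j)=2^{p-1}(2^p-1)\,2^{jp}.
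\end{equation}
Write $\bar P(x)=P((x,\infty))$ and
\[
D(P,Q)=\int[\bar P(x)-\bar Q(y)]_+\,\rho(dx,dy).
\]
The following identity is a symmetrized form of a classical formula; see \cite{dallaglio} and \cite[Chapter~2]{bobkov}.

\begin{lemma}\label{lem:rep}
For $\mu,\nu\in\mathcal P_p(\R^d)$,
\[
\SW_p^p(\mu,\nu)=2\int\big[D(\mu_\theta,\nu_\theta)+D(\nu_\theta,\mu_\theta)\big]\,d\sigma(\theta).
\]
\end{lemma}

\begin{proof}
The monotone coupling $(X,Y)$ of $P=\mu_\theta$ and $Q=\nu_\theta$ satisfies $\Prob(X>x,Y\le y)=[\bar P(x)-\bar Q(y)]_+$. For $p>1$,
\[
[X-Y]_+^p=p(p-1)\iint_{y<x}\one\{X>x,\ Y\le y\}(x-y)^{p-2}\,dx\,dy.
\]
The part with $x+y>0$ has expectation $D(\mu_\theta,\nu_\theta)$. The substitution $(x,y)\mapsto(-y,-x)$ shows that the other part has expectation $D(\nu_{-\theta},\mu_{-\theta})$. For $p=1$, the same conclusion follows by splitting $\int\one\{Y\le x<X\}\,dx$ at zero. Add the corresponding identity for $[Y-X]_+^p$, integrate, and use the symmetry of $\sigma$.
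\end{proof}

We will use the Poisson Poincar\'e inequality \cite[Theorem~18.7]{last}. If $\xi$ is a Poisson process with finite intensity measure $\vartheta$ and $F(\xi)$ is square integrable, then
\begin{equation}\label{eq:poincare}
\Var F(\xi)\le\E\int\big(F(\xi+\delta_z)-F(\xi)\big)^2\,\vartheta(dz).
\end{equation}

Let $\tau\ge1$ be an integer, let $A>1$, and put $\Omega=\sqrt{\log A/(10\tau)}$. For integers $k,l\ge0$, define
\begin{gather*}
\phi(k,l)=\frac{k-l}2+\frac1\pi\int_0^\Omega\frac{1-\operatorname{Re}\big[(1+i\omega)^k(1-i\omega)^l\big]}{\omega^2}\,d\omega,\\
\chi(h)=\min\{1,[9-h/\tau]_+\},\qquad\psi_{\tau,A}(k,l)=\phi(k,l)\,\chi(k+l).
\end{gather*}
Below, $\Delta$ denotes the forward difference in either one of the two arguments.

\begin{lemma}[Estimation of a positive part]\label{lem:kernel}
We have
\begin{equation}\label{eq:lip}
|\psi_{\tau,A}|\le18A\tau,\qquad|\Delta\psi_{\tau,A}(k,l)|\le20A\,\one\{k+l<9\tau\}.
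\end{equation}
If $N,N'$ are independent Poisson variables with arbitrary means $s,t\ge0$, then
\begin{equation}\label{eq:bias}
\big|\E\psi_{\tau,A}(N,N')-[s-t]_+\big|\le\sqrt{\frac{10\tau}{\log A}}+37A+s\,\one\{s>2\tau\}.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: Increments.} Direct computation gives $\Delta\phi(k,l)=\pm(1/2+H/\pi)$, where, after the substitution $\omega=\tan\alpha$,
\[
H=\int_0^\Omega\frac{\operatorname{Im}[(1+i\omega)^k(1-i\omega)^l]}{\omega}\,d\omega
=\int_0^{\arctan\Omega}\frac{\sin((k-l)\alpha)}{\alpha}\cdot\frac{\alpha}{\sin\alpha\,(\cos\alpha)^{k+l+1}}\,d\alpha.
\]
The last factor is positive, increasing, and at most $(1+\Omega^2)^{(k+l+2)/2}$. The integral of $(\sin x)/x$ over any bounded subinterval of $[0,\infty)$ has absolute value at most $2$. The second mean value theorem therefore gives
\begin{equation}\label{eq:dphi}
|\Delta\phi(k,l)|\le2(1+\Omega^2)^{(k+l+2)/2}.
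\end{equation}
This is at most $2A$ when $k+l\le18\tau$. Since $\phi(0,0)=0$, we get $|\phi(k,l)|\le18A\tau$ for $k+l\le9\tau$. The function $\chi$ is $1/\tau$-Lipschitz and vanishes on $[9\tau,\infty)$, so \eqref{eq:lip} follows.

\textbf{Step 2: Large means.} Suppose $s+t>18\tau$. By Chebyshev's inequality,
\[
|\E\psi_{\tau,A}(N,N')|\le18A\tau\,\Prob(N+N'<9\tau)\le18A\tau\cdot\frac4{s+t}\le4A.
\]
In this case we also have $[s-t]_+\le s\one\{s>2\tau\}$, which proves \eqref{eq:bias}.

\textbf{Step 3: Small means.} Suppose $s+t\le18\tau$, and abbreviate $\phi=\phi(N,N')$ and $\chi=\chi(N+N')$. The integrand defining $\phi(k,l)$ is a polynomial, bounded on $[0,\Omega]$ by $\Omega^{-2}(1+\Omega)^{k+l}$. Thus $\phi$ is square integrable and Fubini's theorem applies. The identities
\[
\E(1+i\omega)^N(1-i\omega)^{N'}=e^{i\omega(s-t)},\qquad
\frac1\pi\int_0^\infty\frac{1-\cos\omega x}{\omega^2}\,d\omega=\frac{|x|}2
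\]
yield $|\E\phi-[s-t]_+|\le1/\Omega$. By \eqref{eq:poincare} and \eqref{eq:dphi},
\[
\Var\phi\le4(s+t)e^{\Omega^2(s+t+2)}\le72\tau A^2,\qquad\Var\chi\le\frac{s+t}{\tau^2}\le\frac{18}\tau.
\]
Hence $|\Cov(\phi,\chi)|\le36A$, and
\[
\big|\E[\phi\chi]-[s-t]_+\big|\le36A+\frac1\Omega+[s-t]_+\,\Prob(N+N'>8\tau).
\]
The last term is at most $s$, and it vanishes if $s\le t$. If $t<s\le2\tau$, Chebyshev's inequality bounds it by $2\tau\cdot4\tau/(4\tau)^2=1/2$.
\end{proof}

\subsection{The adaptive estimator}\label{sec:estimator}

For the moment, extend both samples to infinite i.i.d.\ sequences. Put $\ell=n/4$ and draw independent Poisson variables $R_1,\dots,R_4$ of mean $\ell$. The \emph{pilot sample} consists of the first $R_1$ of the $X_i$ and the first $R_2$ of the $Y_i$. The \emph{main sample} consists of the next $R_3$ of the $X_i$ and the next $R_4$ of the $Y_i$. These four groups are independent Poisson processes.

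Fix $\theta$ and project all observations onto $\theta$. Let $V_j$ be the total number of projected pilot observations whose absolute value exceeds $2^j$. Set
\[
z_j=\frac{2^{jp}}n,\qquad\widehat w_j=z_j\sqrt{V_j},\qquad\widehat\lambda=\|\widehat w\|_\Phi,\qquad
A_j=\Big(e+\frac{\widehat\lambda}{\widehat w_j}\Big)^{1/4},
\]
where $A_j$ is defined for $j\in\mathcal J=\{j:V_j\ge1\}$. Let $N(x)$ count the projected main $X$-observations in $(x,\infty)$, and let $N'(y)$ count the projected main $Y$-observations in $(y,\infty)$. Define
\[
\widehat D_\theta=\frac1\ell\sum_{j\in\mathcal J}\int_{B_j}\psi_{V_j,A_j}\big(N(x),N'(y)\big)\,\rho(dx,dy).
\]
The set $\mathcal J$ is bounded above, the sequence $(V_j)$ is bounded, and $A_j=O(2^{-jp/4})$ as $j\to-\infty$. By \eqref{eq:strip} and \eqref{eq:lip}, the series converges absolutely and is bounded given the pilot sample. Define $\widehat D'_\theta$ by exchanging the two samples, and put
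\[
\widetilde T=2\int(\widehat D_\theta+\widehat D'_\theta)\,d\sigma(\theta),
\]
with the value zero if this integral is not absolutely convergent.

On the event $\mathcal E=\{R_1+R_3\le n,\ R_2+R_4\le n\}$, only available observations are used. Our estimator is
\[
\widehat T_n=\E\big[\widetilde T\,\one_{\mathcal E}\mid X_1,\dots,X_n,Y_1,\dots,Y_n\big].
\]
This is a finite sum over the values of $R_1,\dots,R_4$ with known weights, so it is a function of the data alone.

\begin{proposition}\label{prop:direction}
For every $\theta$, we have $\E|\widehat D_\theta-D(\mu_\theta,\nu_\theta)|\lesssim_p\rn(S^\theta)$.
\end{proposition}

\begin{proof}
Write $P=\mu_\theta$, $Q=\nu_\theta$ and $S=S^\theta$. The variable $V_j$ is Poisson with mean $v_j\le nS_j$, and $\ell\bar P(x)\le v_j$ on $B_j$. Let $\E_*$ and $\Var_*$ denote expectation and variance given the pilot sample.

\textbf{Step 1: The pilot gauge.} If $S_j\ge1/n$, then $\E(\widehat w_j/w_j)^2\le1$. Lemma~\ref{lem:phi}(a) then gives $\E\Phi(\widehat w_j/\lambda)\le2\Phi(w_j/\lambda)$ for every $\lambda>0$. If $S_j<1/n$, then $\sqrt{V_j}\le V_j$ gives $\lambda\E\Phi(\widehat w_j/\lambda)\le2^{jp}S_j$. Apply Lemma~\ref{lem:phi}(c) to $\widehat w$ and let $\lambda\downarrow\|w\|_\Phi$. We obtain
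\begin{equation}\label{eq:pilot}
\E\widehat\lambda\le3\|w\|_\Phi+\tn(S).
\end{equation}

\textbf{Step 2: Conditional bias.} Apply \eqref{eq:bias} with $s=\ell\bar P(x)$ and $t=\ell\bar Q(y)$ on the strips with $j\in\mathcal J$. On the other strips, $[s-t]_+\le v_j=v_j\one\{v_j>2V_j\}$. Thus
\begin{equation}\label{eq:condbias}
|\E_*\widehat D_\theta-D(P,Q)|\lesssim_p
\sum_{j\in\mathcal J}\frac{\widehat w_j}{\sqrt{\log(e+\widehat\lambda/\widehat w_j)}}
+\sum_{j\in\mathcal J}z_jA_j+\sum_{j\in\Z}z_jv_j\one\{v_j>2V_j\}.
\end{equation}
The first sum equals $\widehat\lambda$ by \eqref{eq:fixed}. For $j\in\mathcal J$, we have $z_j\le\widehat w_j\le2\widehat\lambda$, and hence $z_jA_j\le z_j^{3/4}(7\widehat\lambda)^{1/4}$. Summing this geometric sequence over $z_j\le2\widehat\lambda$ shows that the second sum is $\lesssim\widehat\lambda$. Finally, Chebyshev's inequality gives $v_j\Prob(V_j<v_j/2)\le\min\{v_j,4\}$. The third sum therefore has expectation at most $4\tn(S)$.

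\textbf{Step 3: Conditional variance.} View the projected main sample as a Poisson process $\xi$ on two disjoint copies of $\R$, with intensity $\vartheta$ equal to $\ell P$ on the first and $\ell Q$ on the second. For $q=(x,y)\in B_j$, let $E_q$ be the union of $(x,\infty)$ in the first copy and $(y,\infty)$ in the second. Put
\[
h_q(z)=\one\{z\in E_q,\ \xi(E_q)<9V_j\}.
\]
Since $\xi(E_q)$ is Poisson with mean $\vartheta(E_q)$,
\begin{equation}\label{eq:local}
\E_*\int h_q\,d\vartheta=\vartheta(E_q)\,\E_*\one\{\xi(E_q)<9V_j\}
=\E_*\big[\xi(E_q)\one\{\xi(E_q)\le9V_j\}\big]\le9V_j.
\end{equation}
This bound holds however inaccurate the pilot counts are.

By \eqref{eq:lip}, adding a point $z$ to $\xi$ changes $\widehat D_\theta$ by at most
\[
\frac{20}\ell\sum_{j\in\mathcal J}A_j\int_{B_j}h_q(z)\,\rho(dq).
\]
Insert this in \eqref{eq:poincare} and expand the square. For $q\in B_j$ and $q'\in B_k$ with $j\le k$, use $h_qh_{q'}\le h_{q'}$ and \eqref{eq:local}. This gives
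\[
\Var_*\widehat D_\theta\lesssim_p\sum_{k\in\mathcal J}\sum_{j\le k}z_jA_j\,z_kA_k\,V_k.
\]
For $j\le k$, we have $V_j\ge V_k$, so $\widehat w_j\ge2^{-p(k-j)}\widehat w_k$. Consequently $z_jA_j\le2^{-3p(k-j)/4}z_kA_k$. With $y_k=\widehat w_k/\widehat\lambda\in(0,2]$, it follows that
\[
\Var_*\widehat D_\theta\lesssim_p\sum_{k\in\mathcal J}A_k^2\widehat w_k^2
=\widehat\lambda^2\sum_{k\in\mathcal J}y_k^2\sqrt{e+1/y_k}
\lesssim\widehat\lambda^2\sum_{k\in\mathcal J}\Phi(y_k)\le\widehat\lambda^2.
\]
Here we used that $y\sqrt{(e+1/y)\log(e+1/y)}$ is bounded on $(0,2]$.

Steps 2 and 3 bound the expected absolute error by a constant multiple of $\E\widehat\lambda+\tn(S)$. Eq.~\eqref{eq:pilot} completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{eq:oracle}]
Let $T=\SW_p^p(\mu,\nu)$. The function $\rn(S^\theta)\le4m_p(S^\theta)$ is integrable in $\theta$. Proposition~\ref{prop:direction}, its counterpart for $\widehat D'_\theta$, and Lemma~\ref{lem:rep} show that the integral defining $\widetilde T$ converges absolutely almost surely, and that $\E|\widetilde T-T|\lesssim_p\int\rn(S^\theta)\,d\sigma$. Chebyshev's inequality gives $\Prob(\mathcal E^c)\le4/n$. By Jensen's inequality,
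\[
\E|\widehat T_n-T|\le\E|\widetilde T-T|+4T/n.
\]
Finally, $D(\mu_\theta,\nu_\theta)/n\lesssim_p\sum_j2^{jp}S^\theta_j/n\le\tn(S^\theta)$, and likewise with $\mu$ and $\nu$ exchanged. Thus $T/n\lesssim_p\int\tn(S^\theta)\,d\sigma$.
\end{proof}

\subsection{The plug-in estimator}

\begin{proof}[Proof of \eqref{eq:plug}]
Let $\widehat s$ and $\widehat t$ be empirical frequencies, each based on at least $n$ observations, with means $s$ and $t$. We claim that
\begin{equation}\label{eq:pluglocal}
\E\big|[\widehat s-\widehat t\,]_+-[s-t]_+\big|\le2\min\{s,\sqrt{s/n}\}.
\end{equation}
The bound $2s$ is immediate. Replacing $\widehat s$ by $s$ costs at most $\sqrt{s/n}$ in expectation. If $t\le s$, the remaining error has expectation at most $\E|\widehat t-t|\le\sqrt{s/n}$. If $t>s$, the remaining error is $[s-\widehat t\,]_+\le(s/t)[t-\widehat t\,]_+$, whose expectation is at most $(s/t)\sqrt{t/n}\le\sqrt{s/n}$. This proves the claim.

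Apply Lemma~\ref{lem:rep} to the empirical and population measures, and use \eqref{eq:pluglocal} on each $B_j$, where $s\le S_j^\theta$. By \eqref{eq:strip}, direction $\theta$ contributes at most a constant multiple of
\[
\sum_j2^{jp}\min\Big\{S_j^\theta,\sqrt{S_j^\theta/n}\Big\}\le\pn(S^\theta).\qedhere
\]
\end{proof}

\subsection{Tail classes and moment classes}

If $d=1$ and $\mu,\nu\in\mathcal D(S)$, then $S^\theta\le S$. Part (i) of Theorem~\ref{thm:tail} and \eqref{eq:order} therefore give the upper bounds in part (ii).

For the moment classes, note that
\[
m_r(S^\theta)^{p/r}\le M_{\mu,r}(\theta)^{p/r}+M_{\nu,r}(\theta)^{p/r}.
\]
If $\mu,\nu\in\Kc$, the right-hand side has integral at most $2b$. Theorem~\ref{thm:tail}(i), Lemma~\ref{lem:moment} and \eqref{eq:order} now give the upper bounds in Theorem~\ref{thm:moment}.

\section{Lower-bound analysis}\label{sec:lower}

We first work over $\mathcal D(S)$ in dimension one. By \eqref{eq:order}, it suffices to prove the minimax lower bound for $\Rd$.

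\subsection{Testing bound and moment-matching priors}

We use the following form of the method of two fuzzy hypotheses \cite[Chapter~2]{tsybakov}.

\begin{lemma}\label{lem:test}
Fix $Q\in\mathcal D(S)$ and let $T(P)=\W_p^p(P,Q)$. Let $\Pi_0,\Pi_1$ be priors on $\mathcal D(S)$ whose mixtures $\int P^{\otimes n}\,\Pi_a(dP)$, $a\in\{0,1\}$, are within total variation distance $1/2$. Suppose that $0\le t_0<t_1$, $\Pi_0(T\le t_0)\ge7/8$ and $\Pi_1(T\ge t_1)\ge7/8$. Then
\[
\Rd(\mathcal D(S))\ge\frac{t_1^{1/p}-t_0^{1/p}}{16}\ge\frac{t_1-t_0}{16p\,t_1^{1-1/p}}.
\]
\end{lemma}

\begin{proof}
The second sample has the same law under both priors. Thresholding an estimator at the midpoint of $t_0^{1/p}$ and $t_1^{1/p}$ thus gives a test whose two error probabilities sum to at least $1/2$. Outside the two exceptional events, each of probability at most $1/8$, an error entails a loss of at least $(t_1^{1/p}-t_0^{1/p})/2$. Averaging the two Bayes risks proves the first inequality. The second follows from concavity.
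\end{proof}

The next lemma is an explicit version of the moment-matching construction of \cite{lns,cai}, based on the Jackson kernel. Its second-moment bound allows us to treat the distance as well as its power.

\begin{lemma}\label{lem:priors}
For every integer $K\ge1$, there are random variables $\zeta_{K,0},\zeta_{K,1}\in[-1,1]$ with the same first $K$ moments such that
\[
\E|\zeta_{K,1}|-\E|\zeta_{K,0}|\ge\frac1{80K},\qquad\E\zeta_{K,a}^2\le\frac3{K^2}\quad(a=0,1).
\]
\end{lemma}

\begin{proof}
Integrals in this proof are with respect to $d\alpha/(2\pi)$ on $[0,2\pi]$. Let
\[
f(\alpha)=\Big(\frac{\sin K\alpha}{\sin\alpha}\Big)^2=\sum_{|h|<K}(K-|h|)e^{2ih\alpha}.
\]
Then $\int f=K$ and $\int f^2=K(2K^2+1)/3\in[2K^3/3,K^3]$. Hence
\[
J=\frac{f^2}{\int f^2}=\sum_{|h|\le2K-2}\gamma_he^{2ih\alpha},\qquad\gamma_h=\gamma_{-h}\ge0,\qquad\sum_h\gamma_h=J(0)\ge K.
\]
For $0\le h\le K$, the trigonometric polynomial $J(\alpha)\sin^h\alpha$ has degree less than $6K$, so it is orthogonal to $\cos6K\alpha$. Thus $J(\alpha)(1+(-1)^a\cos6K\alpha)$ is a probability density for $a=0,1$. Let $\zeta_{K,a}$ have the law of $\sin\alpha$ under this density. The same orthogonality shows that the first $K$ moments agree.

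Since $f\sin^2\alpha\le1$, we have $\E\zeta_{K,a}^2\le2\int f/\int f^2\le3/K^2$. Finally, the identity $\int|\sin\alpha|e^{2ih\alpha}=-2/(\pi(4h^2-1))$ gives
\[
\E|\zeta_{K,1}|-\E|\zeta_{K,0}|=\frac4\pi\sum_h\frac{\gamma_h}{4(h+3K)^2-1}\ge\frac1{25\pi K}\ge\frac1{80K}.\qedhere
\]
\end{proof}

\subsection{The block construction}

We adapt the blocks of \cite[Section~5.2.2]{tran} to the envelope $S$. With the notation \eqref{eq:u}, put $\omega_k=s_k/4$. For $\eta\in[-1,1]^{\mathcal I}$, define
\[
P_\eta=\Big(1-\sum_{k\in\mathcal I}\omega_k\Big)\delta_0+\sum_{k\in\mathcal I}\frac{\omega_k}2\Big[(1-\eta_k)\delta_{2x_k/3}+(1+\eta_k)\delta_{x_k}\Big].
\]
Successive $x_k$ increase by a factor of at least two, so the intervals $[2x_k/3,x_k]$ are disjoint and ordered. Moreover,
\[
\sum_{k'\ge k}\omega_{k'}\le2^{-k-1}<S(x_k).
\]
In particular, the blocks have total mass at most $1/2$. Applying this inequality to the first $k$ with $x_k>t$, if there is one, shows that $P_\eta\in\mathcal D(S)$.

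The monotone coupling of $P_\eta$ and $P_0$ moves mass only within blocks. Hence
\begin{equation}\label{eq:cost}
\W_p^p(P_\eta,P_0)=\sum_k\frac{\omega_k}2|\eta_k|\Big(\frac{x_k}3\Big)^p=\frac{3^{-p}}8\sum_ku_k\sqrt{ns_k}\,|\eta_k|.
\end{equation}

\subsection{Minimax lower bound}

Write $\mathcal R=\Rd(\mathcal D(S))^p$. We prove that $\mathcal R\gtrsim_p\rn(S)$, assuming without loss of generality that $S\not\equiv0$.

\medskip
\textbf{Step 1: The unobserved tail.} Let $P$ be the law on $[0,\infty)$ with tail function $\frac12\min\{S,1/n\}$. Then $P^{\otimes n}$ and $\delta_0^{\otimes n}$ are within total variation distance $1/2$. By \eqref{eq:dyadic}, $\W_p^p(P,\delta_0)\ge2^{-p-1}\tn(S)$. Lemma~\ref{lem:test}, with $Q=\delta_0$ and point priors, gives
\begin{equation}\label{eq:lowtail}
\mathcal R\gtrsim_p\tn(S).
\end{equation}
This finishes the proof if $\mathcal I$ is empty. Otherwise let $\lambda=\|u\|_\Phi$. By Lemma~\ref{lem:compress}, it remains to show that $\mathcal R\gtrsim_p\lambda$. From now on, $Q=P_0$.

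\medskip
\textbf{Step 2: One block.} Let $\eta$ have the single nonzero coordinate $\eta_k=(ns_k)^{-1/2}$. The $\chi^2$ divergence of $P_\eta^{\otimes n}$ from $P_0^{\otimes n}$ is $(1+\omega_k\eta_k^2)^n-1\le e^{1/4}-1$. Their total variation distance is thus less than $1/2$. Eq.~\eqref{eq:cost} and Lemma~\ref{lem:test} yield $\mathcal R\gtrsim_p\|u\|_\infty$. We may therefore assume that
\begin{equation}\label{eq:flat}
\|u\|_\infty\le10^{-7}\lambda.
\end{equation}

\textbf{Step 3: Priors on all blocks.} Set
\[
K_k=\big\lceil\min\{\log(e+\lambda/u_k),\,ns_k\}\big\rceil,\qquad\beta_k=\frac1{20}\sqrt{\frac{K_k}{ns_k}}.
\]
Both entries of the minimum are at least one. Hence $K_k\le2\log(e+\lambda/u_k)$ and $K_k\le2ns_k$, and in particular $\beta_k\le1$. Under $\Pi_a$, let the coordinates $\eta_k$ be independent, with $\eta_k$ distributed as $\beta_k\zeta_{K_k,a}$.

Put $c=3^{-p}/160$ and $\Sigma=c\sum_ku_k/\sqrt{K_k}$. By \eqref{eq:fixed}, $\Sigma\ge c\lambda/\sqrt2$. By \eqref{eq:cost}, the functional equals $T=c\sum_ku_k\sqrt{K_k}\,|\eta_k|/\beta_k$. Lemma~\ref{lem:priors} and \eqref{eq:flat} give
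\begin{gather*}
\E_{\Pi_1}T-\E_{\Pi_0}T\ge\Sigma/80,\qquad\E_{\Pi_1}T\le\sqrt3\,\Sigma,\\
\Var_{\Pi_a}T\le3c^2\sum_k\frac{u_k^2}{K_k}\le3c\|u\|_\infty\Sigma\le5\cdot10^{-7}\,\Sigma^2.
\end{gather*}
Choose $t_0=\E_{\Pi_0}T+\Sigma/240$ and $t_1=\E_{\Pi_1}T-\Sigma/240$. Chebyshev's inequality verifies the two concentration conditions of Lemma~\ref{lem:test}, and
\begin{equation}\label{eq:gap}
t_1-t_0\ge\Sigma/240,\qquad t_1\le2\Sigma.
\end{equation}

\textbf{Step 4: Total variation.} Label each observation by its block, with a separate label for the origin. The law of the labels does not depend on $\eta$. Given the labels, different blocks are independent under either mixture.

Let $N_k\sim\operatorname{Binomial}(n,\omega_k)$ be the number of observations in block $k$, and encode its two atoms by $\mp1$. Under the mixture $a$, the conditional law of the resulting signs $\varepsilon_1,\dots,\varepsilon_{N_k}$ has density
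\[
\E_{\Pi_a}\prod_{i=1}^{N_k}(1+\eta_k\varepsilon_i)
\]
with respect to the uniform law on $\{-1,1\}^{N_k}$. Products of distinct signs are orthonormal. The squared $L^2$ distance between the two densities is therefore
\[
\sum_h\binom{N_k}h\big(\E_{\Pi_1}\eta_k^h-\E_{\Pi_0}\eta_k^h\big)^2\le4\sum_{h>K_k}\binom{N_k}h\beta_k^{2h}.
\]
Total variation is at most half the $L^2$ distance, and it is subadditive over products. Also, $\E\binom{N_k}h\le(n\omega_k)^h/h!$ and $n\omega_k\beta_k^2=K_k/1600$. By Jensen's inequality and $h!\ge(h/e)^h$, the total variation distance between the two mixtures is at most
\[
\sum_k\Big(\sum_{h>K_k}\frac{(K_k/1600)^h}{h!}\Big)^{1/2}
\le\sum_k\Big(\sum_{h>K_k}400^{-h}\Big)^{1/2}\le\frac1{19}\sum_k20^{-K_k}.
\]
Now $20^{-K_k}\le e^{-2K_k}\le(u_k/\lambda)^2+e^{-2ns_k}$. Lemma~\ref{lem:phi}(b) gives $\sum_k(u_k/\lambda)^2\le4$. Since $2ns_k>2^{L-k}$, we also have $\sum_ke^{-2ns_k}<1$. The distance is thus at most $5/19<1/2$.

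Lemma~\ref{lem:test} and \eqref{eq:gap} give $\mathcal R\gtrsim_p\Sigma\gtrsim_p\lambda$. This proves the minimax lower bounds in \eqref{eq:tailmain}.\qed

\subsection{Lower bound for the plug-in risk}

We follow \cite[Section~5.2.1]{tran}. Take $\mu=\nu=P_0$, and let $U_k=[x_k,\infty)$. The disjoint intervals $(2x_k/3,x_k)$ carry no mass. Since $t\mapsto t^p$ is superadditive, any $x,y$ in the support of $P_0$ satisfy
\[
|x-y|^p\ge\sum_k(x_k/3)^p\,|\one_{U_k}(x)-\one_{U_k}(y)|.
\]
Integrate against an optimal coupling of the empirical measures, and apply Jensen's inequality conditionally on the first sample. This gives
\[
\E\W_p^p(\widehat\mu_n,\widehat\nu_m)\ge\sum_k(x_k/3)^p\,\E|\widehat\mu_n(U_k)-P_0(U_k)|.
\]
We have $s_k/8\le P_0(U_k)\le1/2$. The centered binomial variable $B=n(\widehat\mu_n(U_k)-P_0(U_k))$ thus has variance $v\ge ns_k/16\ge1/16$, and $\E B^4\le3v^2+v\le19v^2$. H\"older's inequality gives $\E|B|\ge v^{3/2}/(\E B^4)^{1/2}\ge\sqrt{v/19}$.

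It follows that $\Rp(\mathcal D(S))\gtrsim_p\|u\|_1$. Together with Lemma~\ref{lem:compress}, \eqref{eq:order} and \eqref{eq:lowtail}, this gives $\Rp(\mathcal D(S))\gtrsim_p\pn(S)$ and completes the proof of Theorem~\ref{thm:tail}.\qed

\subsection{Projected moment classes}

Let $S$ be the tail function with $m_r(S)=1$ provided by Lemma~\ref{lem:moment}. Put $\kappa=\int|\theta_1|^p\,d\sigma(\theta)>0$ and $\iota(x)=(b/\kappa)^{1/p}xe_1$. For $P,Q\in\mathcal D(S)$,
\[
\int M_{\iota_\#P,r}(\theta)^{p/r}\,d\sigma(\theta)=b\Big(\int|x|^r\,dP\Big)^{p/r}\le b,\qquad
\SW_p^p(\iota_\#P,\iota_\#Q)=b\,\W_p^p(P,Q).
\]
The second identity also holds for empirical measures, and $\iota$ is injective. Consequently,
\[
\Rd(\Kc)^p\ge b\,\Rd(\mathcal D(S))^p,\qquad\Rp(\Kc)\ge b\,\Rp(\mathcal D(S)).
\]
Theorem~\ref{thm:tail}(ii), Lemma~\ref{lem:moment} and \eqref{eq:order} complete the proof of Theorem~\ref{thm:moment}.\qed

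\appendix
\section{Proofs of Lemmas~\ref{lem:phi} and~\ref{lem:compress}}

\begin{proof}[Proof of Lemma~\ref{lem:phi}]
The ratio $\Phi(x)/x$ is increasing and at most one. The ratio $\Phi(x)/x^2$ is decreasing, because $x\log(e+1/x)$ is increasing. This proves (a).

Assume $v\ne0$ and let $\lambda_*=\|v\|_\Phi$. Since $\Phi(2)>1$, we have $v_j/\lambda_*\le2$ for every $j$. On $[0,2]$, we have $x^2\le4\Phi(x)/\Phi(2)\le4\Phi(x)$. Hence $\|v\|_2\le2\lambda_*$. Eq.~\eqref{eq:fixed} gives $\lambda_*\le\|v\|_1$, which proves (b).

Part (c) is immediate when $\lambda\ge\lambda_*$. Otherwise, it follows from the fact that $\lambda\sum_j\Phi(v_j/\lambda)$ is nonincreasing in $\lambda$ and equals $\lambda_*$ at $\lambda_*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compress}]
The lower bounds hold because $u$ is a subsequence of $w$. For $j\in G_k$, we have $w_j\le\sqrt2\,2^{-(j_k-j)}u_k$. Summing gives $\|w\|_1\le3\|u\|_1$. If $\lambda=\|u\|_\Phi>0$, Lemma~\ref{lem:phi}(a) gives
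\[
\sum_j\Phi(w_j/\lambda)\le\sum_{h\ge0}\big(\sqrt2\,2^{-h}+2\cdot4^{-h}\big)\sum_k\Phi(u_k/\lambda)\le6.
\]
Lemma~\ref{lem:phi}(c) then yields $\|w\|_\Phi\le7\lambda$.
\end{proof}

\section{Proof of Lemma~\ref{lem:moment}}

Write $\delta=1-2p/r\in[-1,1)$, $\epsilon=\epsilon_{n,r}$ and $\Lambda=\Lambda_{n,r}=1+\min\{\log n,1/|\delta|\}$. Then $\Lambda^{|\delta|}\le e$. Also, $\epsilon=n^{-1/2}$ if $\delta\ge0$, and $\epsilon=n^{-1/2+|\delta|/2}$ if $\delta<0$.

\medskip
\textbf{Upper bounds.} We may assume that $M=m_r(S)^{p/r}\in(0,\infty)$. A nonnegative variable with tail function $\min\{S,1/n\}$ is nonzero with probability at most $1/n$, and its $r$-th moment is at most $m_r(S)$. H\"older's inequality and \eqref{eq:dyadic} give
\[
\tn(S)\le2Mn^{-(r-p)/r}\le2M\epsilon.
\]

For $k\in\mathcal I$, put $y_k=x_k^rs_k/m_r(S)$, so that $\sum_ky_k\le2$ by \eqref{eq:dyadic}. For $0\le k\le L$, let $g_k=2^{-k\delta/2}$ if $\delta\ge0$, and $g_k=2^{-(L-k)|\delta|/2}$ if $\delta<0$. Then
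\[
u_k=My_k^{(1-\delta)/2}s_k^{\delta/2}n^{-1/2}\le\sqrt2\,M\epsilon\,y_k^{(1-\delta)/2}g_k.
\]
We have $g_k\le1$ and $\sum_{k=0}^Lg_k\lesssim\Lambda$. Using $g_k\le g_k^{(1+\delta)/2}$ and H\"older's inequality, we get
\[
\|u\|_1\lesssim M\epsilon\,\Lambda^{(1+\delta)/2}\lesssim M\epsilon\sqrt\Lambda.
\]
Moreover, $\sum_ky_k^{1-\delta}g_k^2\lesssim1$. For $\delta\le0$, this follows from $y_k^{1-\delta}\le2y_k$. For $\delta>0$, use $g_k^2\le g_k^\delta$, H\"older's inequality and $\Lambda^\delta\le e$. Hence $\|u\|_2\lesssim M\epsilon$.

Considering $x\le\Lambda^{-1/2}$ and $x>\Lambda^{-1/2}$ separately shows that
\[
\Phi(x)\le\frac x{\sqrt{\log(e+\sqrt\Lambda)}}+\sqrt\Lambda\,x^2.
\]
Lemma~\ref{lem:phi}(c), with $\lambda=M\epsilon\Lambda^{1/4}$, therefore gives
\[
\|u\|_\Phi\le\lambda+\frac{\|u\|_1}{\sqrt{\log(e+\sqrt\Lambda)}}+\frac{\sqrt\Lambda\,\|u\|_2^2}\lambda
\lesssim M\epsilon\sqrt{\frac\Lambda{\log(e+\Lambda)}}.
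\]
Both upper bounds now follow from Lemma~\ref{lem:compress}.

\medskip
\textbf{Lower bounds.} We specify a variable $Z\ge0$ with $\E Z^r=1$, and take $S$ to be its tail function.

Suppose first that $\Lambda<1+8p$. Since $\pn\ge\rn$, it suffices to obtain $\rn(S)\gtrsim_p\epsilon$. If $r\ge2p$, take $Z=1$. Then $w_{-1}=2^{-p}\epsilon$, and Lemma~\ref{lem:phi}(b) applies. If $r<2p$, let $Z=n^{1/r}$ with probability $1/n$, and $Z=0$ otherwise. Then $\tn(S)\ge2^{-p}\epsilon$ by \eqref{eq:dyadic}.

Now suppose that $\Lambda\ge1+8p$. Then $|\delta|\le1/8$, so $r\le4p$. The integer $I=\lfloor(\Lambda-1)/(8p)\rfloor\ge1$ satisfies
\[
I\asymp_p\Lambda,\qquad Ir|\delta|\le\tfrac12,\qquad I2^{Ir}\le2^{2Ir}\le n.
\]
If $\delta\ge0$, let $a=0$. If $\delta<0$, let $a\ge0$ be the largest integer with $I2^{(a+I)r}\le n$; then $2^{ar}\ge n2^{-3Ir}$. Let $Z=2^{j+1}$ with probability $2^{-(j+1)r}/I$ for $a\le j<a+I$, and $Z=0$ otherwise.

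For these $j$, we have $S_j\ge2^{-(j+1)r}/I\ge1/n$, and therefore
\[
w_j\ge\frac{2^{-r/2}\,2^{-jr\delta/2}}{\sqrt{In}}\gtrsim_p\frac\epsilon{\sqrt I}.
\]
In the last step, we used $jr\delta\le1/2$ if $\delta\ge0$, and $2^{jr|\delta|/2}\ge n^{|\delta|/2}/2$ if $\delta<0$.

Thus $\|w\|_1\gtrsim_p\epsilon\sqrt I$. By \eqref{eq:fixed}, the gauge $\lambda$ of a sequence of $I$ ones satisfies $\lambda\le I$, and hence $\lambda=I/\sqrt{\log(e+\lambda)}\ge I/\sqrt{\log(e+I)}$. It follows that $\|w\|_\Phi\gtrsim_p\epsilon\sqrt{I/\log(e+I)}$. Since $I\asymp_p\Lambda$, the proof is complete.\qed

\end{document}
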